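\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\orb}{[\mathbb{C}^3/\mathbb{Z}_3]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}_\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\bo}{\bar\omega}

\newtheorem*{mtheorem}{Main Result}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title{A Vanishing Lemma, $\Z_3$-Hodge Integrals and the GW Theory of $\orb$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cadman and Cavalieri that all genus zero equivariant Gromov--Witten invariants of $\orb$ are computed by explicit recursions, or equivalently by a system of PDEs. Apart from the standard divisor relations on moduli of rational curves, the proof rests on the fact that a rational function of degree $k$ has at most $k$ zeros.
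\end{abstract}

\section*{Introduction}
\subsection*{Results}

Consider the scalar action of $\Z_3=\{1,\omega,\bo\}$ on $\mathbb{C}^3$. The torus $(\mathbb{C}^*)^3$ acts on the quotient stack $\orb$. Let $t_1,t_2,t_3$ be its weights and $e_1,e_2,e_3$ their elementary symmetric functions. As in \cite{CC}, \emph{invariant} means genus zero primary equivariant Gromov--Witten invariant.

Invariants with an insertion of $1$ are elementary (section \ref{inv}). The others are the polynomials
\[
N_{m,n}=3\,\langle\omega^m\bo^n\rangle,\qquad m+n\geq3 .
\]
For a power series $f(x)$, write $[f]_m=f^{(m)}(0)$.

\begin{mtheorem}
Every equivariant invariant of $\orb$ is effectively computed by the following recursions. Define $u,A,D\in\Q[[x]]$ by $[u]_0=0$, $[u]_1=1$ and, for $m\geq0$,
\begin{equation}\label{rec1}
\begin{gathered}
{}[A]_m=\Big[(u')^3-\frac{u^3A}{27}\Big]_m,\qquad
[D]_m=\Big[(1-u')D-\frac u3\Big]_m,\\
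{}[u]_{m+2}=\frac1{27}\Big[A\int_0^xu\Big]_m .
\end{gathered}
\end{equation}
Then, for all $m,n\geq0$,
\begin{equation}\label{rec2}
\begin{gathered}
N_{m+3,0}=[A]_m,\qquad N_{m+2,1}=\frac{e_1}{2}[AD^2]_m,\\
N_{m+1,2}=\frac{e_1^2}{4}[AD^4]_m+e_2[D]_m,
\end{gathered}
\end{equation}
and, with sums over $0\leq i\leq m$ and $0\leq j\leq n$,
\begin{equation}\label{rec3}
\begin{split}
N_{m,n+3}=e_3\,\delta_{m,0}\delta_{n,0}
&+\sum_{(i,j)}\binom mi\binom nj N_{i+2,j+1}N_{m-i+1,n-j+2}\\
&-\sum_{(i,j)\neq(0,0)}\binom mi\binom nj N_{i+3,j}N_{m-i,n-j+3}.
\end{split}
\end{equation}
These recursions are equivalent to the system of differential equations \eqref{pde1}--\eqref{pde3}.
\end{mtheorem}

Let $\cA(m,n)$ be the space of admissible $\Z_3$-covers of a rational curve with $m$ points of monodromy $\omega$ and $n$ of monodromy $\bo$. Let $\lambda_i$ be the Chern classes of the eigenbundle $\E$ of its Hodge bundle. We also recover the companion statement of \cite{CC}.

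\begin{prop}\label{three}
The same recursions compute every integral $\int_{\cA(m,n)}\lambda_i\lambda_j\lambda_k$.
\end{prop}

\subsection*{History and Connections}

Aganagic, Bouchard and Klemm \cite{ABK} predicted the numbers $\langle\omega^m\rangle$ by mirror symmetry. Three mathematical computations appeared in 2007.
\begin{description}
\item[\cite{CCIT1}:] Coates, Corti, Iritani and Tseng identify the $J$-function with a hypergeometric series. They use Givental's Lagrangian cone and Tseng's orbifold quantum Riemann--Roch theorem \cite{Ts}.
\item[\cite{CC}:] Cadman and Cavalieri prove the theorem reproved here. They combine WDVV with eight families of relations, obtained by localization on spaces of maps to gerbes over $\mathbb{P}^1$. Formulas \eqref{rec1} and \eqref{rec2} replace those eight families.
\item[\cite{BC}:] Bayer and Cadman compute the total Chern class of $\E$ by wall-crossing among spaces of weighted stable maps, and deduce linear recursions.
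\end{description}
Zhou \cite{Zh} gives a further algorithm based on Riemann--Roch. The later mirror theorems for toric stacks \cite{CCIT2,CCK}, proved by virtual localization, also cover $\orb$.

The proof below uses no localization, no Grothendieck--Riemann--Roch, no wall-crossing and no auxiliary moduli space. It borrows the following ideas.
\begin{itemize}
\item The reduction by WDVV to four series of Hodge integrals is that of \cite{CC}, in the framework of \cite{BGP}. We reprove it.
\item Lemma \ref{van} is a variant, for cyclic covers, of Mumford's method \cite{Mu} of obtaining relations by evaluating differentials at a point. The linear factor in $\psi$ that it exploits also occurs in the product formula of \cite{BC} and in the shift identities of \cite[Theorem 4.1]{GLN}.
\item The special weights in Lemma \ref{rigid} are suggested by the series of \cite{CCIT1}: they are the first weights at which its twisted components terminate.
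\item Constructing the mirror map on the A-side from the dependence on the torus weights is in the spirit of Iritani's proof of the mirror theorem for toric manifolds \cite{Ir}. His shift operators are analyzed by virtual localization.
\end{itemize}

\subsection*{Strategy and Techniques}

Two kinds of relations are used.
\begin{description}
\item[Divisor relations:] WDVV reduces the problem to four unknown power series. These series are the coefficients of a linear differential equation satisfied by the generating functions for invariants with one descendant.
\item[Vanishing:] For $k=1,2$, one of these generating functions becomes independent of $t_2$ and $t_3$ when $t_1=k/3$. The differential equation is polynomial in $t_2,t_3$, so it then breaks into several equations. Together they determine the four series.
\end{description}

\subsection*{Plan of the Paper}

Section \ref{secvan} proves the vanishing lemma, and section \ref{secgw} recalls the standard genus zero equations. Section \ref{secrel} combines the two, and section \ref{secproof} reads off the recursions. Section \ref{secpde} gives the PDEs and, as a by-product, the formula of \cite{ABK}. Section \ref{sectable} lists the first invariants.

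\section{A Vanishing Lemma}\label{secvan}

\subsection{Background}

Fix $\ell\geq3$ elements of $\Z_3$ with product $1$. Suppose that $m$ of them equal $\omega$ and $n$ equal $\bo$, with $m+n>0$. Let $\cA$ be the stack of genus zero twisted stable maps to $\mathcal{B}\Z_3$ with these monodromies. When $\ell=m+n$ it is $\cA(m,n)$.

The stack $\cA$ is smooth and proper, with coarse space $\Mbar_{0,\ell}$ and generic stabilizer $\Z_3$ (\cite{ACV}; see also \cite[\S2]{BC}). We identify the two rational Chow rings by pullback, so that $\int_\cA=\frac13\int_{\Mbar_{0,\ell}}$. All $\psi$ classes are those of $\Mbar_{0,\ell}$.

A point of $\cA$ is a twisted curve $\mathfrak{C}$ with a line bundle $L$ and a trivialization of $L^{3}$. The age of $L$ is $1/3$ at an $\omega$-point and $2/3$ at an $\bo$-point. A section of $L$ vanishes at the twisted points and has constant cube, so $H^0(L)=0$. Thus, with $\pi$ the universal curve, $\E^\vee=R^1\pi_*L$ is a vector bundle. Since $\chi(L)=1-\sum\mathrm{ages}$ \cite[7.2.1]{AGV}, its rank is
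\[
r=\frac{m+2n}{3}-1 .
\]
Put
\[
\Lambda(t)=\sum_{i=0}^r(-1)^i\lambda_i\,t^{r-i}.
\]

\subsection{The Lemma}

\begin{lemma}\label{van}
Let $k\in\{1,2\}$. On $\cA(m,n)$, let $p$ be a marking of monodromy $\omega^{-k}$, with cotangent class $\psi$. Then
\[
\psi^{k-1}\Lambda(k\psi/3)=0 .
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the marked gerbe over $p$ in the universal curve, so that $3\Sigma$ is the pullback of $p$. Along $\Sigma$, the bundle $L(j\Sigma)$ has age $(j-k)/3$ modulo $1$. Pushforward from $\Sigma$ takes invariants, so
\[
P:=\pi_*\big(L(k\Sigma)/L\big)=\pi_*\big(L(k\Sigma)|_\Sigma\big)
\]
is a line bundle. Its cube is $\mathcal{O}(kp)|_p$, whence $c_1(P)=-k\psi/3$. The connecting map $P\to R^1\pi_*L$ commutes with base change. It is a section $\sigma$ of $\E^\vee\otimes P^{-1}$, a bundle with top Chern class $\Lambda(k\psi/3)$.

Suppose that $\sigma$ vanishes at $(\mathfrak{C},L)$. Then $L(k\Sigma)$ has a section $s$ that is nonzero at $\Sigma$. Its cube $s^3$ is a function on the coarse curve $\Gamma$, with a pole of order $k$ at $p$ and no other pole. It vanishes at all other markings, because they are twisted.

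Let $\Gamma_0$ be the component containing $p$. On each tree of components attached to $\Gamma_0$ the function $s^3$ is regular, hence constant. The constant is zero, since the tree carries a marking. So $s^3|_{\Gamma_0}$ is a rational function of degree $k$ that vanishes at every special point of $\Gamma_0$ other than $p$. By stability there are at least two such points.

For $k=1$ this is impossible. Hence $\sigma$ vanishes nowhere, and $\Lambda(\psi/3)=0$.

For $k=2$ it forces $\Gamma_0$ to have exactly three special points. The class $\Lambda(2\psi/3)$ is represented by a cycle on the zero locus of $\sigma$. It is therefore a sum of cycles on closed strata in which $p$ belongs to a factor $\Mbar_{0,3}$. On each such stratum $\psi=0$.
\end{proof}

\section{Gromov--Witten Theory of $\orb$}\label{secgw}

The material of this section is standard. We include the arguments in order to fix the constants.

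\subsection{Invariants as $\Z_3$-Hodge Integrals}\label{inv}

A map to $\orb$ is a map to $\mathcal{B}\Z_3$ together with three sections of $L$. If some marking is twisted, these sections vanish. The moduli space is then $\cA$, and the obstruction bundle is $(\E^\vee)^{\oplus3}$. So the invariant is
\begin{equation}\label{def}
\int_\cA\Omega,\qquad\Omega=\Lambda(t_1)\Lambda(t_2)\Lambda(t_3).
\end{equation}
In particular $N_{m,n}=\int_{\Mbar_{0,m+n}}\Omega$ if $m\equiv n \pmod 3$, and $N_{m,n}=0$ otherwise. It is a symmetric polynomial in the $t_i$, homogeneous of degree
\begin{equation}\label{deg}
3r-(m+n-3)=n .
\end{equation}
Also $N_{3,0}=1$, since $r=0$ in that case.

The integrand is pulled back along the map that forgets an untwisted marking. An invariant with an insertion of $1$ therefore vanishes unless it is three-pointed. The nonzero ones are
\[
\langle1\,\omega\,\bo\rangle=\frac13,\qquad\langle1^3\rangle=\int_{\orb}1=\frac1{3e_3}.
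\]

\subsection{WDVV and Topological Recursion}

Define
\begin{align*}
F(x,y)&=\sum_{m+n\geq3}N_{m,n}\frac{x^my^n}{m!\,n!},\\
U^{(1)}(x,y)&=x+\sum_{m+n\geq2}3\Big\langle\omega^m\bo^n\frac{\bo}{1-\psi}\Big\rangle\frac{x^my^n}{m!\,n!},\\
U^{(2)}(x,y)&=y+\sum_{m+n\geq2}3\Big\langle\omega^m\bo^n\frac{\omega}{1-\psi}\Big\rangle\frac{x^my^n}{m!\,n!}.
\end{align*}
The brackets in $U^{(k)}$ stand for $\int_\cA\Omega/(1-\psi)$. Here $\psi$ is taken at the last marking $p$, whose monodromy is $\omega^{-k}$.

\begin{lemma}\label{std}
For $U=U^{(1)}$ or $U=U^{(2)}$,
\begin{align}
F_{xxx}F_{yyy}&=F_{xxy}F_{xyy}+e_3,\label{wdvv}\\
U_{xx}&=F_{xxx}U_y+F_{xxy}U_x,\label{trr1}\\
U_{xy}&=F_{xxy}U_y+F_{xyy}U_x+e_3U.\label{trr2}
\end{align}
\end{lemma}

\begin{proof}
Over a boundary divisor the curve splits into two twigs, with inverse monodromies at the node. Let $L',L''$ be the restrictions of $L$ to the twigs. Normalizing the node gives
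\[
0\to H^0(L|_{\mathrm{node}})\to H^1(L)\to H^1(L')\oplus H^1(L'')\to0 .
\]
At a twisted node the first term is zero, so $\Omega$ restricts to $\Omega'\Omega''$. At an untwisted node it forms a line bundle with trivial cube, so $\Omega$ restricts to $e_3\Omega'\Omega''$. In the second case, by section \ref{inv}, a twig with no $\psi$ class contributes only if it is three-pointed of type $(1,\omega,\bo)$, and it then contributes $1$.

Fix two $\omega$-points and two $\bo$-points. On $\Mbar_{0,\ell}$, the sum of the boundary divisors separating them as $(\omega\omega|\bo\bo)$ is equivalent to the sum of those separating them as $(\omega\bo|\omega\bo)$. Integrating $\Omega$ over both sums gives
\[
F_{xxx}F_{yyy}+F_{xxy}F_{xyy}=2F_{xxy}F_{xyy}+e_3,
\]
which is \eqref{wdvv}.

For $a,b\in\{x,y\}$, the derivative $U_{ab}$ singles out two markings besides $p$. The class $\psi$ is the sum of the boundary divisors that separate $p$ from these two. Substitute this sum into the numerator of the last term of
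\[
\frac1{1-\psi}=1+\frac{\psi}{1-\psi}.
\]
Twisted nodes contribute $F_{abx}U_y+F_{aby}U_x$, except for the part coming from the constant terms of $U_x$ and $U_y$. The summand $1$ supplies exactly that part.

An untwisted node contributes only if $\{a,b\}=\{x,y\}$. Its contribution is then $e_3$ times the generating function of the twigs through $p$, and this generating function is $U$. Indeed, the three-pointed twig gives the linear term of $U$. For a larger twig, forgetting the node pushes $1/(1-\psi)$ forward to $1/(1-\psi)$, by the string equation. This proves \eqref{trr1} and \eqref{trr2}.
\end{proof}

\section{Relations from Special Weights}\label{secrel}

\subsection{Two Solutions Independent of the Weights}

\begin{lemma}\label{rigid}
For $k=1,2$, the series $u_k(x):=U^{(k)}(x,0)\big|_{t_1=k/3}$ does not depend on $t_2,t_3$. Moreover $u_k=x^k/k!+O(x^{k+3})$.
\end{lemma}

\begin{proof}
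Let $m\geq2$. The coefficient of $x^m/m!$ vanishes unless $m\equiv k\pmod 3$. In that case $m=3r+k$, where $r$ is the rank of $\E$, and the coefficient is
\[
\int_{\Mbar_{0,m+1}}\frac{\Lambda(k/3)}{1-\psi}\,\Lambda(t_2)\Lambda(t_3).
\]
Write
\[
\frac{\Lambda(k/3)}{1-\psi}=\frac{\Lambda(k/3)-\Lambda(k\psi/3)}{1-\psi}+\frac{\Lambda(k\psi/3)}{1-\psi}.
\]
The first summand is a linear combination of the classes $\lambda_i\psi^j$ with $i+j\leq r-1$. By Lemma \ref{van}, the second is zero for $k=1$ and has pure codimension $r$ for $k=2$. In both cases the left side has no term of codimension greater than $r+k-2$.

But $\dim\Mbar_{0,m+1}=(r+k-2)+2r$. So the only term of $\Lambda(t_2)\Lambda(t_3)$ that contributes is $\lambda_r^2$, which is free of $t_2,t_3$. The leading terms come from the definition of $U^{(1)}$ and from $N_{3,0}=1$.
\end{proof}

\subsection{Comparing Coefficients}

By \eqref{deg}, there are series $A,B,C,D\in\Q[[x]]$ such that
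\begin{equation}\label{abcd}
F_{xxx}(x,0)=A,\quad F_{xxy}(x,0)=e_1B,\quad F_{xyy}(x,0)=e_1^2C+e_2D .
\end{equation}
We have $A(0)=N_{3,0}=1$, and $B(0)=0$ because $N_{2,1}=0$. Set $u=u_1$. We shall see that $u,A,D$ are the series of the Main Result.

\begin{prop}\label{rel}
These series satisfy
\begin{gather}
\Big(\frac{u''}{A}\Big)'=\frac{u}{27},\qquad\frac{(u')^3}{A}=1+\frac{u^3}{27},\label{relA}\\
D=-\frac{u}{3u'},\qquad B=\frac{AD^2}{2},\qquad C=\frac{AD^4}{4}.\label{relB}
\end{gather}
\end{prop}

\begin{proof}
Set $y=0$, solve \eqref{trr1} for $U_y$, and substitute in \eqref{trr2}. For $f=U(x,0)$ this gives
\[
\Big(\frac{d}{dx}-e_1B\Big)\frac{f''-e_1Bf'}{A}=(e_1^2C+e_2D)f'+e_3f .
\]
Take $U=U^{(k)}$ and $t_1=c:=k/3$, so that $f=u_k$. Then $e_3=c^3-c^2e_1+ce_2$, while $e_1$ and $e_2$ remain algebraically independent. By Lemma \ref{rigid} we may compare the coefficients of $1$, $e_1$, $e_1^2$ and $e_2$:
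\begin{align}
(u_k''/A)'&=c^3u_k,\tag{a}\\
(Bu_k'/A)'+Bu_k''/A&=c^2u_k,\tag{b}\\
B^2u_k'/A&=Cu_k',\tag{c}\\
0&=Du_k'+cu_k.\tag{d}
\end{align}

First take $k=1$. Then (a) is the first equation of \eqref{relA}, and (d) is the formula for $D$. Multiplied by $u'$, equation (b) reads $(B(u')^2/A)'=uu'/9$. Hence $B(u')^2/A=u^2/18$, that is, $B=AD^2/2$. Now (c) gives $C=AD^4/4$.

Next take $k=2$. By (d), $u_2'/u_2=2u'/u$, so the leading terms force $u_2=u^2/2$. Then (a) reads
\[
\Big(u\,\frac{u''}{A}+\frac{(u')^2}{A}\Big)'=\frac{4u^2}{27}.
\]
Since $(u''/A)'=u/27$, this says
\[
\frac{u'u''}{A}+\Big(\frac{(u')^2}{A}\Big)'=\frac{u^2}{9}.
\]
Multiplying by $u'$ gives $((u')^3/A)'=(u^3/27)'$. Integrating from $0$ gives the second equation of \eqref{relA}.
\end{proof}

\section{Proof of Main Result}\label{secproof}

\noindent\textbf{Step 1: the series $u,A,D$.} Since $u=x+O(x^4)$, Proposition \ref{rel} gives
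\[
A=(u')^3-\frac{u^3A}{27},\qquad D=(1-u')D-\frac u3,\qquad u''=\frac{A}{27}\int_0^xu .
\]
Taking coefficients yields \eqref{rec1}. Both $u$ and $1-u'$ vanish at $0$. So the right sides of \eqref{rec1} involve only $[u]_j$ with $j\leq m+1$, and $[A]_j,[D]_j$ with $j<m$. Thus \eqref{rec1} computes the three series by induction on $m$.

\medskip
\noindent\textbf{Step 2: at most two $\bo$ insertions.} Substituting \eqref{relB} into \eqref{abcd} gives \eqref{rec2}.

\medskip
\noindent\textbf{Step 3: the remaining invariants.} Take the coefficient of $x^my^n/(m!\,n!)$ in \eqref{wdvv} and use $N_{3,0}=1$. The result is \eqref{rec3}. Compared with $N_{m,n+3}$, each invariant on its right side has either fewer $\bo$ insertions, or equally many $\bo$ insertions and fewer $\omega$ insertions. So the recursion terminates at the invariants of Step 2.

\medskip
The differential form of the recursions is given in the next section.\qed

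\begin{proof}[Proof of Proposition \ref{three}]
The integral is zero unless $i,j,k\leq r$ and $i+j+k=m+n-3$. In that case, by \eqref{def}, it is $(-1)^{m+n-3}/3$ times the coefficient of $t_1^{r-i}t_2^{r-j}t_3^{r-k}$ in $N_{m,n}$.
\end{proof}

\section{PDEs for the Potential of $\orb$}\label{secpde}

\subsection{The System}

Eliminating $A,B,C,D$ from \eqref{abcd}--\eqref{relB} leaves a Cauchy problem for $F$. The equation is
\begin{equation}\label{pde1}
F_{xxx}F_{yyy}-F_{xxy}F_{xyy}=e_3 .
\end{equation}
The data along $y=0$ are
\begin{equation}\label{pde2}
\begin{gathered}
F_{xxx}(x,0)=\frac{27(u')^3}{27+u^3},\qquad
F_{xxy}(x,0)=\frac{3e_1u^2u'}{2(27+u^3)},\\
F_{xyy}(x,0)=\frac{e_1^2u^4}{12u'(27+u^3)}-\frac{e_2u}{3u'},
\end{gathered}
\end{equation}
where $u(x)$ solves
\begin{equation}\label{pde3}
\Big(\frac{(27+u^3)\,u''}{(u')^3}\Big)'=u,\qquad u=x+O(x^3).
\end{equation}

Conversely, take any formal solution $(F,u)$ in which $F$ has no terms of degree below $3$. Set $A=27(u')^3/(27+u^3)$ and $D=-u/(3u')$. Steps 1--3 above then turn \eqref{pde1}--\eqref{pde3} into \eqref{rec1}--\eqref{rec3}. So the system has exactly one such solution, namely the one the recursions compute. This proves the last assertion of the Main Result.

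\subsection{The Mirror Formula}

The series $u$ is the inverse mirror map. We obtain the following formula, predicted in \cite{ABK} and first proved in \cite{CCIT1}. For the opposite deduction, of the expression for $A$ from the mirror theorem, see \cite{LP}.

\begin{cor}
We have $x=I_1(u)$ and $F_x(x,0)=I_2(u)$, where
\[
I_k(u)=\sum_{j\geq0}(-1)^j\frac{u^{3j+k}}{(3j+k)!}\prod_{i=0}^{j-1}\Big(i+\frac k3\Big)^3 .
\]
\end{cor}

\begin{proof}
Write the operator $f\mapsto(f''/A)'$ in the coordinate $u$. By \eqref{relA}, its leading term is $(1+u^3/27)\partial_u^3$. It kills $1$, and by (a) it sends $u^k$ to $(k/3)^3u^k$ for $k=1,2$. The operator $\partial_u^3+(u\partial_u/3)^3$ has the same properties. The difference of the two has order at most $2$ and kills $1,u,u^2$, so it is zero.

The first operator kills $x=u+O(u^3)$ and $F_x(x,0)=u^2/2+O(u^3)$. The solutions of the second with these initial terms are $I_1$ and $I_2$.
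\end{proof}

\section{Table of Invariants of $\orb$}\label{sectable}

Recursion \eqref{rec1} begins
\[
u=x+\frac{x^4}{648}+\cdots,\qquad
A=1-\frac{x^3}{54}+\frac{x^6}{2160}+\cdots,\qquad
D=-\frac x3+\frac{x^4}{648}+\cdots .
\]
Formulas \eqref{rec2} and \eqref{rec3} then give the values below. The last column agrees with the table in \cite{CC}.

\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
$(m,n)$ & $\langle\omega^m\bo^n\rangle$ & $t_1=t_2=t_3=1$\\ \hline\hline
$(3,0)$ & $1/3$ & $1/3$\\
$(0,3)$ & $e_3/3$ & $1/3$\\ \hline
$(2,2)$ & $-e_2/9$ & $-1/3$\\ \hline
$(4,1)$ & $e_1/27$ & $1/9$\\
$(1,4)$ & $(e_2^2-e_1e_3)/27$ & $2/9$\\ \hline
$(6,0)$ & $-1/27$ & $-1/27$\\
$(3,3)$ & $(e_3-e_1e_2)/27$ & $-8/27$\\
$(0,6)$ & $(2e_1e_2e_3-e_2^3-e_3^2)/27$ & $-10/27$\\ \hline
$(5,2)$ & $(2e_1^2+e_2)/81$ & $7/27$\\
$(2,5)$ & $(3e_1e_2^2-e_1^2e_3-5e_2e_3)/81$ & $19/27$\\ \hline
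$(7,1)$ & $-5e_1/81$ & $-5/27$\\ \hline
$(9,0)$ & $1/9$ & $1/9$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{CCIT15}

\bibitem[ABK08]{ABK} M.~Aganagic, V.~Bouchard and A.~Klemm, \emph{Topological strings and (almost) modular forms}, Comm. Math. Phys. 277 (2008).

\bibitem[ACV03]{ACV} D.~Abramovich, A.~Corti and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).

\bibitem[AGV08]{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem[BC10]{BC} A.~Bayer and C.~Cadman, \emph{Quantum cohomology of $[\mathbb{C}^N/\mu_r]$}, Compos. Math. 146 (2010); arXiv:0705.2160.

\bibitem[BGP08]{BGP} J.~Bryan, T.~Graber and R.~Pandharipande, \emph{The orbifold quantum cohomology of $\mathbb{C}^2/\Z_3$ and Hurwitz--Hodge integrals}, J. Algebraic Geom. 17 (2008).

\bibitem[CC09]{CC} C.~Cadman and R.~Cavalieri, \emph{Gerby localization, $\Z_3$-Hodge integrals and the GW theory of $\orb$}, Amer. J. Math. 131 (2009); arXiv:0705.2158.

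\bibitem[CCIT09]{CCIT1} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{Computing genus-zero twisted Gromov--Witten invariants}, Duke Math. J. 147 (2009); arXiv:math/0702234.

\bibitem[CCIT15]{CCIT2} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015).

\bibitem[CCK15]{CCK} D.~Cheong, I.~Ciocan-Fontanine and B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015).

\bibitem[GLN21]{GLN} A.~Giacchetto, D.~Lewa\'nski and P.~Norbury, \emph{An intersection-theoretic proof of the Harer--Zagier formula}, arXiv:2112.11137.

\bibitem[Iri14]{Ir} H.~Iritani, \emph{Shift operators and toric mirror theorem}, arXiv:1411.6840.

\bibitem[LP18]{LP} H.~Lho and R.~Pandharipande, \emph{Crepant resolution and the holomorphic anomaly equation for $\orb$}, arXiv:1804.03168.

\bibitem[Mum83]{Mu} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry II, Birkh\"auser, 1983.

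\bibitem[Tse10]{Ts} H.-H.~Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).

\bibitem[Zho07]{Zh} J.~Zhou, \emph{On computations of Hurwitz--Hodge integrals}, arXiv:0710.1679.

\end{thebibliography}

\end{document}
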